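\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[A short proof of the tenth-order like identities]{A short proof of the tenth-order like identities for the sixth-order mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\allowdisplaybreaks

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}


\subjclass[2020]{11F27, 11F37, 33E05}

\keywords{Appell functions, elliptic functions, sixth-order mock theta functions, Ramanujan's lost notebook}

\begin{abstract}
An identity in Ramanujan's lost notebook relates sixth-order mock theta functions at $q$ and $q^9$. Mortenson found three companions to it, and proved them by reduction to theta function identities that were verified by computer. We prove all four identities by hand. The main step is a three-term splitting of an Appell function that has no theta function remainder. It shows that each left-hand side is the difference of two values of a Weierstrass $\wp$-function, divided by the cube of an Euler product. Such a difference is always a single quotient of theta functions.
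\end{abstract}

\maketitle

\section{Introduction}

Throughout, $0<|q|<1$, $\omega$ is a primitive cube root of unity, and $\mathbb{C}^*:=\mathbb{C}-\{0\}$. We write
\begin{gather*}
(x)_n=(x;q)_n:=\prod_{i=0}^{n-1}(1-q^ix), \qquad \Theta(x;q):=(x)_{\infty}(q/x)_{\infty}(q)_{\infty},\\
\Theta_{a,m}:=\Theta(q^a;q^m), \qquad \overline{\Theta}_{a,m}:=\Theta(-q^a;q^m), \qquad \Theta_m:=\Theta_{m,3m}=(q^m;q^m)_{\infty},
\end{gather*}
and we use the Appell function
\begin{equation}
m(x,z;q):=\frac{1}{\Theta(z;q)}\sum_{r=-\infty}^{\infty}\frac{(-1)^rq^{\binom{r}{2}}z^r}{1-q^{r-1}xz}.\label{eq:mdef}
\end{equation}

The sixth-order mock theta functions come from Ramanujan's lost notebook \cite{RLN}, and their theory was worked out by Andrews and Hickerson \cite{AH} and by Berndt and Chan \cite{BC}. Their definitions are given in Section \ref{sec:mock}. One of Ramanujan's entries \cite[p.~13]{RLN}, \cite[Entry 7.4.2]{ABV} is
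\begin{equation}
\phi(q^9)-\psi(q)-q^{-3}\psi(q^9)=\frac{\overline{\Theta}_{3,12}\Theta_{6}^2}{\overline{\Theta}_{1,4}\overline{\Theta}_{9,36}}.\label{eq:id0}
\end{equation}
Mortenson noticed that (\ref{eq:id0}) resembles Ramanujan's six identities for the tenth-order functions, and he discovered three more identities of this kind.

\begin{theorem}[{\cite[Theorem 1.2]{M}}]\label{thm:main} We have
\begin{align}
q\rho(q)+q^3\rho(q^9)-2\sigma(q^9)
&=q\frac{\Theta_{3,6}\Theta_{3}^2}{\Theta_{1,2}\Theta_{9,18}},\label{eq:id1}\\
q\lambda(q)+q^{3}\lambda(q^9)-2\mu(q^{9})
&=-\frac{\Theta_{3,6}\Theta_{6}^2}{\overline{\Theta}_{1,4}\overline{\Theta}_{9,36}},\label{eq:id2}\\
\psi_{-}(q)+q^{-3}\psi_{-}(q^9)-\phi_{-}(q^9)
&=q\frac{\overline{\Theta}_{3,12}\Theta_{3}^2}{\Theta_{1,2}\Theta_{9,18}}.\label{eq:id3}
\end{align}
\end{theorem}

The proof in \cite{M} starts from a theorem of Hickerson and Mortenson \cite[Theorem 3.5]{HM}, which writes
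\begin{equation}
m(x,z;q)-m(q^3x^3,z';q^9)+q^{-1}x\,m(x^3,z';q^9)-q^{-3}x^2m(q^{-3}x^3,z';q^9)\label{eq:D3}
\end{equation}
as a sum of three theta quotients. This turns (\ref{eq:id1})--(\ref{eq:id3}) into theta function identities with five, nine, and nine terms. These are then verified with the valence formula and the Maple package of Frye and Garvan \cite{FG}. The first of them, for example, needs the orders at all cusps of $\Gamma_1(54)$ and an expansion through $O(q^{64})$.

Mortenson and Urazov \cite{MU} later found families for which (\ref{eq:D3}) is a single quotient. Aronia and Mortenson \cite{AM} applied (\ref{eq:D3}) at cube roots of unity to reprove third-order identities of Garvan and Mukhopadhyay \cite{GM} without a computer. They also report that the theta function identities behind Theorem \ref{thm:main} had resisted the three-term Weierstrass relation. We know of no earlier proof of Theorem \ref{thm:main} that avoids the machine verification.

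In the proof given here, those theta function identities never arise. If the middle term of base $q^9$ in (\ref{eq:D3}) is allowed its own value of $z'$, then there is a one-parameter family on which the whole expression is \emph{zero}. This is Theorem \ref{thm:split}, and it takes only a comparison of residues at the three cube roots of unity. It shows that the left-hand sides of (\ref{eq:id0}) and (\ref{eq:id1}) are
\begin{equation*}
m(1,-\omega;q^3)-m(1,-q;q^3)\qquad\text{and}\qquad m(1,\omega q^3;q^6)-m(1,q;q^6).
\end{equation*}
As a function of $z$, $m(1,z;q)$ is essentially the Weierstrass $\wp$-function, so both differences factor. Identities (\ref{eq:id2}) and (\ref{eq:id3}) then follow by adding Lambert series for $\wp$ term by term.

Several of the ideas are borrowed. Proving an Appell function identity by a functional equation and residues is standard; see \cite{H, HM, Zw}. Lemma \ref{lem:wp} is known, and its proof is included only for completeness. The same factorization is used in \cite{M} to explain Ramanujan's formula for $\psi(\omega q)-\psi(\omega^2q)$. Lovejoy \cite{L} used the linear relations among the sixth-order functions to pass from one set of identities to another, as we do in the last two sections. We have not found Theorem \ref{thm:split} in the literature; the closest results known to us are those of \cite{HM, MU, AM}.

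Section \ref{sec:mock} lists the facts about the sixth-order functions that we quote, and states the splitting. Section \ref{sec:prelim} collects elementary properties of theta and Appell functions. The splitting is proved in Section \ref{sec:split}, and $m(1,z;q)$ is studied in Section \ref{sec:wp}. Sections \ref{sec:id0} to \ref{sec:id3} deduce (\ref{eq:id0}) to (\ref{eq:id3}).

\section{Mock theta functions and an additional result}\label{sec:mock}

Four of the functions enter through their Appell function forms \cite{AH}, \cite[Section 5]{HM}:
\begin{align}
\phi(q)&:=\sum_{n\ge 0}\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q)_{2n}}=2m(q,-1;q^3),\label{eq:phi}\\
\psi(q)&:=\sum_{n\ge 0}\frac{(-1)^nq^{(n+1)^2}(q;q^2)_n}{(-q)_{2n+1}}=m(1,-q;q^3),\label{eq:psi}\\
\rho(q)&:=\sum_{n\ge 0}\frac{q^{\binom{n+1}{2}}(-q)_n}{(q;q^2)_{n+1}}=-q^{-1}m(1,q;q^6),\label{eq:rho}\\
\sigma(q)&:=\sum_{n\ge 0}\frac{q^{\binom{n+2}{2}}(-q)_n}{(q;q^2)_{n+1}}=-m(q^2,q;q^6).\label{eq:sigma}
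\end{align}
The other four are
\begin{align*}
\lambda(q)&:=\sum_{n\ge 0}\frac{(-1)^nq^n(q;q^2)_n}{(-q)_n},&
\mu(q)&:={\sum_{n\ge 0}}^{*}\frac{(-1)^n(q;q^2)_n}{(-q)_n},\\
\phi_{-}(q)&:=\sum_{n\ge 1}\frac{q^n(-q)_{2n-1}}{(q;q^2)_n},&
\psi_{-}(q)&:=\sum_{n\ge 1}\frac{q^n(-q)_{2n-2}}{(q;q^2)_n},
\end{align*}
where $\sum^{*}$ is the mean of the limits of the even and the odd partial sums. For these four, in place of the Appell function forms quoted in \cite{M}, we quote the classical relations that tie them to the first four. Ramanujan's relations \cite{AH}, in the form given in \cite[Section 1]{L}, are
\begin{equation}
\lambda(q)=q^{-1}\psi(q^2)+\rho(-q),\qquad 2\mu(q)=\phi(q^2)-2\sigma(-q).\label{eq:lambda-mu}
\end{equation}
Those of Berndt and Chan \cite{BC}, also stated in \cite[Section 2]{L}, are
\begin{align*}
\rho(q)-2q^{-1}\psi_{-}(q^2)&=(-q^2;q^2)_{\infty}^3(q^6;q^{12})_{\infty}^2(q^{12};q^{12})_{\infty},\\
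\sigma(q)-\phi_{-}(q^2)&=q(-q^2;q^2)_{\infty}^2(-q^6;q^6)_{\infty}^2(q^6;q^6)_{\infty}.
\end{align*}
We use only that the first product is even in $q$ and the second is odd, that is,
\begin{equation}
4\psi_{-}(q^2)=q\rho(q)-q\rho(-q),\qquad 2\phi_{-}(q^2)=\sigma(q)+\sigma(-q).\label{eq:minus}
\end{equation}

None of these facts connects $q$ with $q^9$. That connection comes from the following result.

\begin{theorem}\label{thm:split} If $x\in\mathbb{C}^*$ and $x^3\notin q^{3\mathbb{Z}}$, then
\begin{align}
m(x^2,\omega x^{-1};q)&=m(q^3x^6,x^{-3};q^9)-q^{-1}x^2m(x^6,q^3x^{-3};q^9)\label{eq:split}\\
&\qquad+q^{-3}x^4m(q^{-3}x^6,x^{-3};q^9).\notag
\end{align}
\end{theorem}

\begin{corollary}\label{cor:split} We have
\begin{align}
m(1,-\omega;q)&=\phi(q^3)-q^{-1}\psi(q^3),\label{eq:cor0}\\
m(1,\omega q;q^2)&=q\rho(q^3)-2\sigma(q^3).\label{eq:cor1}
\end{align}
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

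The theta function formulas in this section are all rearrangements of the defining product. First,
\begin{gather}
\Theta(x;q)=\Theta(q/x;q)=-x\Theta(x^{-1};q)=-x\Theta(qx;q),\label{eq:theta}\\
\Theta_{1,2}=\frac{\Theta_1^2}{\Theta_2},\quad
\overline{\Theta}_{1,4}=\frac{\Theta_2^2}{\Theta_1},\quad
\overline{\Theta}_{1,3}=\frac{\Theta_2\Theta_3^2}{\Theta_1\Theta_6},\quad
\Theta_{1,6}=\frac{\Theta_1\Theta_6^2}{\Theta_2\Theta_3}.\label{eq:products}
\end{gather}
Next, pairing factors by $(1-\omega y)(1-\omega^2y)=(1-y^3)/(1-y)$ gives
\begin{equation}
\begin{gathered}
\Theta(\omega;q)=(1-\omega)\Theta_3,\qquad
\Theta(\omega q;q^3)\Theta(\omega^2q;q^3)=\frac{\Theta_3^4}{\Theta_1\Theta_9},\\
\Theta(-\omega;q^3)=-\omega^2\frac{\Theta_3^2\Theta_{18}}{\Theta_6\Theta_9},\qquad
\Theta(\omega q^3;q^6)=\frac{\Theta_6^2\Theta_9}{\Theta_3\Theta_{18}}.
\end{gathered}\label{eq:omega}
\end{equation}

We need the four basic functional equations of the Appell function.

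\begin{proposition}[{\cite[Section 3]{HM}, \cite{Zw}}] If $x,z\in\mathbb{C}^*$ and $z,xz\notin q^{\mathbb{Z}}$, then
\begin{subequations}
\begin{align}
m(x,qz;q)&=m(x,z;q),\label{eq:m-z}\\
m(x,z;q)&=x^{-1}m(x^{-1},z^{-1};q),\label{eq:m-flip}\\
m(qx,z;q)&=1-x\,m(x,z;q),\label{eq:m-x}\\
m(x,z;q)&=m(x,x^{-1}z^{-1};q).\label{eq:m-sym}
\end{align}
\end{subequations}
\end{proposition}

By (\ref{eq:mdef}), $m(x,z;q)$ is holomorphic wherever $z,xz\notin q^{\mathbb{Z}}$. Write $f\equiv g$ near a point if $f-g$ extends holomorphically to that point. Near a point with $xz=1$ and $z\notin q^{\mathbb{Z}}$, only the term $r=1$ of (\ref{eq:mdef}) is singular, so
\begin{equation}
m(x,z;q)\equiv\frac{-z}{\Theta(z;q)(1-xz)}=\frac{1}{\Theta(z^{-1};q)(1-xz)}.\label{eq:pole}
\end{equation}

\section{Technical results for the splitting}\label{sec:split}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By (\ref{eq:m-sym}), each Appell function in (\ref{eq:split}) has two forms:
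\begin{alignat*}{2}
L(x)&:=m(x^2,\omega x^{-1};q)&&=m(x^2,\omega^2x^{-1};q),\\
A(x)&:=m(q^3x^6,x^{-3};q^9)&&=m(q^3x^6,q^{-3}x^{-3};q^9),\\
B(x)&:=m(x^6,q^3x^{-3};q^9)&&=m(x^6,q^{-3}x^{-3};q^9),\\
C(x)&:=m(q^{-3}x^6,x^{-3};q^9)&&=m(q^{-3}x^6,q^{3}x^{-3};q^9).
\end{alignat*}
Put $R(x):=A(x)-q^{-1}x^2B(x)+q^{-3}x^4C(x)$ and $F:=L-R$. We must show that $F=0$.

We first find a functional equation for $F$. From (\ref{eq:m-x}) we have
\begin{equation*}
A(qx)=1-x^6B(x),\qquad B(qx)=1-q^{-3}x^6C(x),
\end{equation*}
and the second form of $A$ shows that $C(qx)=A(x)$. Hence
\begin{align*}
R(qx)&=1-x^6B(x)-qx^2\big(1-q^{-3}x^6C(x)\big)+qx^4A(x)\\
&=1-qx^2+qx^4R(x).
\end{align*}
Using (\ref{eq:m-z}), and (\ref{eq:m-x}) twice, we also get $L(qx)=1-qx^2+qx^4L(x)$. Therefore
\begin{equation}
F(qx)=qx^4F(x).\label{eq:F}
\end{equation}

Next we show that $F$ has no poles in $\mathbb{C}^*$. The functions $L$, $A$, $B$, $C$ are holomorphic unless $x^3\in q^{3\mathbb{Z}}$. By (\ref{eq:F}), it is enough to work near a point $x=\zeta$ with $\zeta^3=1$. There $B$ is holomorphic. Applying (\ref{eq:pole}) to the second forms of $A$ and $C$ gives
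\begin{align*}
A(x)&\equiv\frac{1}{\Theta(q^3;q^9)(1-x^3)}=\frac{1}{\Theta_3(1-x^3)},\\
C(x)&\equiv\frac{1}{\Theta(q^{-3};q^9)(1-x^3)}=\frac{-q^3}{\Theta_3(1-x^3)}.
\end{align*}
Since $1-x^4=x(1-x^3)+(1-x)$, it follows that
\begin{equation*}
R(x)\equiv\frac{1-x^4}{\Theta_3(1-x^3)}\equiv\frac{1}{\Theta_3(1+x+x^2)}.
\end{equation*}
If $\zeta=1$, then $R$ and $L$ are both holomorphic at $\zeta$. If $\zeta\ne1$, then one of the two forms of $L$ is $m(x^2,\zeta^{-1}x^{-1};q)$, and $1+x+x^2=(1-\zeta x)(1-x/\zeta)$. So (\ref{eq:pole}) and (\ref{eq:omega}) give
\begin{equation*}
L(x)\equiv\frac{1}{\Theta(\zeta^2;q)(1-x/\zeta)}=\frac{1}{\Theta_3(1-\zeta^2)(1-x/\zeta)}\equiv R(x).
\end{equation*}

Thus $F$ has a Laurent expansion $\sum_nc_nx^n$ valid on all of $\mathbb{C}^*$. By (\ref{eq:F}), $c_{n+4}=q^{-n-3}c_n$. If some $c_n$ were nonzero, then $|c_{n+4k}|\to\infty$ as $k\to\infty$, and the series would diverge at $x=1$. Hence $F=0$.
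\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
Put $x=-1$ in (\ref{eq:split}). By (\ref{eq:m-flip}), the first and third terms on the right are equal, so
\begin{equation*}
m(1,-\omega;q)=2m(q^3,-1;q^9)-q^{-1}m(1,-q^3;q^9).
\end{equation*}
By (\ref{eq:phi}) and (\ref{eq:psi}), this is (\ref{eq:cor0}).

Now replace $q$ by $q^2$ in (\ref{eq:split}) and then put $x=q$:
\begin{equation*}
m(q^2,\omega q^{-1};q^2)=m(q^{12},q^{-3};q^{18})-m(q^6,q^3;q^{18})+q^{-2}m(1,q^{-3};q^{18}).
\end{equation*}
The left-hand side is $1-m(1,\omega q;q^2)$, by (\ref{eq:m-z}) and (\ref{eq:m-x}). On the right, (\ref{eq:m-x}) and (\ref{eq:m-flip}) give
\begin{equation*}
m(q^{12},q^{-3};q^{18})=1-m(q^6,q^3;q^{18}),\qquad m(1,q^{-3};q^{18})=m(1,q^3;q^{18}).
\end{equation*}
Hence
\begin{equation*}
m(1,\omega q;q^2)=2m(q^6,q^3;q^{18})-q^{-2}m(1,q^3;q^{18}).
\end{equation*}
By (\ref{eq:rho}) and (\ref{eq:sigma}), this is (\ref{eq:cor1}).
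\end{proof}

\section{Technical results for $m(1,z;q)$}\label{sec:wp}

Up to normalization, the Weierstrass $\wp$-function of $\mathbb{C}^*/q^{\mathbb{Z}}$ is
\begin{equation*}
P(z;q):=\sum_{n=-\infty}^{\infty}\frac{q^nz}{(1-q^nz)^2}.
\end{equation*}
The following identities hold term by term:
\begin{subequations}
\begin{gather}
P(z;q)=P(qz;q)=P(q/z;q),\label{eq:P-sym}\\
P(z;q^2)+P(qz;q^2)=P(z;q),\label{eq:P-mod}\\
P(z;q)+P(-z;q)=4P(z^2;q^2).\label{eq:P-sign}
\end{gather}
\end{subequations}
The next lemma combines the classical product formula for $\wp(u)-\wp(v)$ with the case $x=1$ of the changing-$z$ formula of \cite{HM, Zw}.

\begin{lemma}\label{lem:wp} If $a,b\in\mathbb{C}^*$ and $a,b\notin q^{\mathbb{Z}}$, then
\begin{equation*}
\Theta_1^3\big(m(1,b;q)-m(1,a;q)\big)=P(a;q)-P(b;q)
=\frac{a\,\Theta_1^6\,\Theta(b/a;q)\Theta(ab;q)}{\Theta(a;q)^2\Theta(b;q)^2}.
\end{equation*}
\end{lemma}

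\begin{proof}
Fix $b$ and regard the three expressions as functions of $a$. They are holomorphic off $q^{\mathbb{Z}}$, and they are invariant under $a\to qa$ by (\ref{eq:m-z}), (\ref{eq:P-sym}), and (\ref{eq:theta}). As $a\to1$ we have $\Theta(a;q)\sim(1-a)\Theta_1^3$, so each of them is asymptotic to $(1-a)^{-2}$. For the first expression, this comes from the term $r=1$ of (\ref{eq:mdef}). The difference of any two is therefore an elliptic function with at most one simple pole per period, and so it is constant. All three expressions vanish at $a=b$.
\end{proof}

We need two such differences:
\begin{equation*}
U(q):=P(-q;q^3)-P(-\omega;q^3),\qquad V(q):=P(q;q^6)-P(\omega q^3;q^6).
\end{equation*}

\begin{proposition}\label{prop:UV} We have
\begin{equation}
U(q)=\frac{\Theta_3^2\Theta_6^4}{\overline{\Theta}_{1,4}\overline{\Theta}_{9,36}},\qquad
V(q)=q\frac{\Theta_3^4\Theta_6^2}{\Theta_{1,2}\Theta_{9,18}}.\label{eq:UV}
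\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:wp} with base $q^3$ and $(a,b)=(-\omega,-q)$, and with base $q^6$ and $(a,b)=(q,\omega q^3)$. In the second case, note that $\Theta(\omega q^4;q^6)=\Theta(\omega^2q^2;q^6)$. Inserting (\ref{eq:products}) and (\ref{eq:omega}), we get
\begin{align*}
U(q)&=\frac{\omega\,\Theta_3^6\,\Theta(\omega^2q;q^3)\Theta(\omega q;q^3)}{\Theta(-\omega;q^3)^2\,\overline{\Theta}_{1,3}^2}\\
&=\Theta_3^6\cdot\frac{\Theta_3^4}{\Theta_1\Theta_9}\cdot\frac{\Theta_6^2\Theta_9^2}{\Theta_3^4\Theta_{18}^2}\cdot\frac{\Theta_1^2\Theta_6^2}{\Theta_2^2\Theta_3^4}
=\Theta_3^2\Theta_6^4\cdot\frac{\Theta_1}{\Theta_2^2}\cdot\frac{\Theta_9}{\Theta_{18}^2},\\
V(q)&=\frac{q\,\Theta_6^6\,\Theta(\omega q^2;q^6)\Theta(\omega^2q^2;q^6)}{\Theta_{1,6}^2\,\Theta(\omega q^3;q^6)^2}\\
&=q\Theta_6^6\cdot\frac{\Theta_6^4}{\Theta_2\Theta_{18}}\cdot\frac{\Theta_2^2\Theta_3^2}{\Theta_1^2\Theta_6^4}\cdot\frac{\Theta_3^2\Theta_{18}^2}{\Theta_6^4\Theta_9^2}
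=q\Theta_3^4\Theta_6^2\cdot\frac{\Theta_2}{\Theta_1^2}\cdot\frac{\Theta_{18}}{\Theta_9^2}.\qedhere
\end{align*}
\end{proof}

Since $\Theta_{3,6}=\Theta_3^2/\Theta_6$ and $\overline{\Theta}_{3,12}=\Theta_6^2/\Theta_3$, Proposition \ref{prop:UV} shows that the right-hand sides of (\ref{eq:id0}), (\ref{eq:id1}), (\ref{eq:id2}), (\ref{eq:id3}) are, in this order,
\begin{equation}
\frac{U(q)}{\Theta_3^3},\qquad \frac{V(q)}{\Theta_6^3},\qquad -\frac{U(q)}{\Theta_6^3},\qquad \frac{V(q)}{\Theta_3^3}.\label{eq:targets}
\end{equation}
We denote the corresponding left-hand sides by $S_0(q)$, $S_1(q)$, $S_2(q)$, $S_3(q)$. It remains to match them with (\ref{eq:targets}).

\section{Proof of identity (\ref{eq:id0})}\label{sec:id0}

Replace $q$ by $q^3$ in (\ref{eq:cor0}) and subtract (\ref{eq:psi}). With Lemma \ref{lem:wp}, this gives
\begin{equation}
S_0(q)=m(1,-\omega;q^3)-m(1,-q;q^3)=\frac{U(q)}{\Theta_3^3}.\label{eq:S0}
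\end{equation}

\section{Proof of identity (\ref{eq:id1})}\label{sec:id1}

Replace $q$ by $q^3$ in (\ref{eq:cor1}) and add $q$ times (\ref{eq:rho}). With Lemma \ref{lem:wp}, this gives
\begin{equation}
S_1(q)=m(1,\omega q^3;q^6)-m(1,q;q^6)=\frac{V(q)}{\Theta_6^3}.\label{eq:S1}
\end{equation}

\section{Proof of identity (\ref{eq:id2})}\label{sec:id2}

The relations (\ref{eq:lambda-mu}), used at $q$ and at $q^9$, give
\begin{align*}
S_2(q)&=\big(\psi(q^2)+q^{-6}\psi(q^{18})-\phi(q^{18})\big)+\big(q\rho(-q)+q^3\rho(-q^9)+2\sigma(-q^9)\big)\\
&=-S_0(q^2)-S_1(-q).
\end{align*}
Now use (\ref{eq:S0}) and (\ref{eq:S1}). The product $\Theta_6$ is even in $q$, and $P(-q^2;q^6)=P(-q^4;q^6)$ by (\ref{eq:P-sym}). Hence, by (\ref{eq:P-mod}),
\begin{align*}
-\Theta_6^3\,S_2(q)&=U(q^2)+V(-q)\\
&=\big(P(-q;q^6)+P(-q^4;q^6)\big)-\big(P(-\omega;q^6)+P(-\omega q^3;q^6)\big)\\
&=P(-q;q^3)-P(-\omega;q^3)=U(q).
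\end{align*}
Thus $S_2(q)$ is the third entry of (\ref{eq:targets}).

\section{Proof of identity (\ref{eq:id3})}\label{sec:id3}

The relations (\ref{eq:minus}), used at $q$ and at $q^9$, give
\begin{align*}
4S_3(q^2)&=q\big(\rho(q)-\rho(-q)\big)+q^3\big(\rho(q^9)-\rho(-q^9)\big)-2\big(\sigma(q^9)+\sigma(-q^9)\big)\\
&=S_1(q)+S_1(-q).
\end{align*}
By (\ref{eq:S1}) and (\ref{eq:P-sign}),
\begin{equation*}
4\Theta_6^3\,S_3(q^2)=V(q)+V(-q)=4P(q^2;q^{12})-4P(\omega^2q^6;q^{12})=4V(q^2),
\end{equation*}
since $P(\omega^2q^6;q^{12})=P(\omega q^6;q^{12})$ by (\ref{eq:P-sym}). Replacing $q^2$ by $q$ gives $S_3(q)=V(q)/\Theta_3^3$, the last entry of (\ref{eq:targets}). This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
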